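\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\stat}[2]{\medskip\noindent{\sc #1} {\it #2}\medskip}
\title{Soliton Resolution and Finite--Energy Darboux Solutions for
Nonlocal Two--Dimensional Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Short title:} Soliton Resolution for Nonlocal Toda Lattice

{\bf Classification numbers:} PACS 05.45.Yv, 02.30.Ik, 02.30.Ks

\begin{abstract}
The nonlocal two--dimensional periodic $A_{n-1}$ Toda lattice with real shift
is studied in its energy space, for every $n$.
All initial data give global solutions.
Every finite--energy solution splits at large times into finitely or infinitely
many solitons and a uniformly vanishing remainder, and its $n$ components
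become equal.
No smallness, weighted decay or spectral assumption is made.
Among the solutions generated from zero background by iterated Darboux
transformations, which depend on infinitely many parameters, the real
nonsingular ones of finite energy are found explicitly.
They have two parameters per soliton.
\end{abstract}

\section{Introduction}
For several integrable equations the solitons are known to describe the
long--time behavior of general solutions.
This property, called soliton resolution, was established for decaying
solutions of the Korteweg--de Vries equation \cite{ES} and of the Toda chain
\cite{KT}.
Recently it was proved for the nonlocal Benjamin--Ono equation \cite{GGM},
also with infinitely many solitons \cite{GG}.
The Lax operator is self--adjoint in all these cases.

The nonlocal $A_{n-1}$ Toda lattice arises from Lax pairs with quantized
spectral parameter \cite{D,LOPZ}, and its scalar case goes back to
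Bogoyavlenskii \cite{B}.
Ustinov \cite{U} constructed its Darboux transformations (DT) and obtained
multi--soliton solutions with infinitely many free parameters.
It remained to decide which of them are real, regular and localized, and how
they are related to the other solutions.
We know of no published answer to either question.
The Lax operator is a non--self--adjoint differential--delay operator whose
continuous spectrum has infinitely many branches.
For $n\ge2$ the group velocity of linear waves is also unbounded.

In the present paper both questions are answered in the energy space.
The theorems are stated in Sec.2, where global solutions are constructed.
In Secs.3 and 4 self--adjointness is replaced by the oscillation theory of
Mallet-Paret and Sell \cite{MS}.
This yields a Weyl function with positive imaginary part on all sheets.
In Sec.5 we show that its jumps disappear in every long--time limit.
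The model for this statement is Remling's theorem on spatial limits of Jacobi
matrices \cite{R}.
The proof borrows the semicontinuity argument of Deift and Killip \cite{DK}
and the use of the sign of the phase from Deift and Zhou \cite{DZ}.
The limits are identified with solitons in Sec.6, and the Darboux solutions
are classified in Sec.7.

\section{Nonlocal Toda Lattice and Its Solitons}
The system considered is
$$
\sigma_{j,xt}=\exp(T\sigma_{j+1}-\sigma_j)-\exp(\sigma_j-T^{-1}\sigma_{j-1}),
\qquad\sigma_{j+n}=\sigma_j,
$$
where $T=\exp(h\partial_x)$ and $h\ne0$ is real.
Rescaling $x$ and $t$ we make $h=1$, and we write $T^y$ for the shift by $y$.
Put $(Sf)_j=Tf_{j+1}$, $U=\sigma_x$, $u=(1-S^{-1})\sigma$, $v=e^u$. Then
\begin{equation}
U_t=(S-1)v.\label{toda}
\end{equation}
The energy space $\E$ consists of real $\sigma$, modulo a common constant,
with finite norm $(\|U\|^2+\|u\|^2)^{1/2}$.
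Here $\|\cdot\|$ is the norm of $L^2(\mathbb Z_n\times\R)$.
Equivalently, $\sigma_{0,x}\in L^2$ and $\sigma_j-\sigma_0\in H^1$.
Hence $u\in H^1$, and the elements with compactly supported $U,u$ are dense.
A {\it finite--energy solution} is a bounded weakly continuous map $\R\to\E$
satisfying (\ref{toda}) in the sense of distributions.
It conserves $\|U\|$, because
\begin{equation}
\langle U,(S-1)(v-1)\rangle=-\langle u_x,v-1\rangle=0.\label{cons}
\end{equation}

The Lax pair of \cite{U} with spectral parameter $\mu$, after multiplication
of the $j$-th component by $(-\mu)^j$, becomes
\begin{equation}
\psi_x=S\psi+U\psi,\qquad\psi_t=-vS^{-1}\psi,\qquad\psi_{j+n}=\lambda\psi_j,
\label{lax}
\end{equation}
with $\lambda=(-\mu)^n\ne0$. On zero background it has the solutions
$$
e_p=p^je^{p(x-j)-t/p},\qquad\lambda=\lambda(p):=(pe^{-p})^n.
$$
For $\kappa>0$ let $p_\kappa=\kappa/(e^\kappa-1)<1$,
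$q_\kappa=p_\kappa+\kappa>1$ and $c_\kappa=1/(p_\kappa q_\kappa)$.
Then $\lambda(p_\kappa)=\lambda(q_\kappa)$, and $c_\kappa$ increases strictly
with $\kappa$.
The simplest real solution of \cite{U} is the soliton
$\sigma_j=\sigma^\kappa(x+c_\kappa t)$, where
$$
\sigma^\kappa=\log\frac{p_\kappa+q_\kappa e^{\kappa x}}{1+e^{\kappa x}},\qquad
u^\kappa=\log\Bigl(1+\frac{\sinh^2(\kappa/2)}{\cosh^2(\kappa x/2)}\Bigr).
$$
We call $\kappa$ an {\it eigenvalue} of $\sigma\in\E$ if the $x$-equation in
(\ref{lax}) with $\lambda=\lambda(p_\kappa)$ has a solution $\psi\ne0$ with
$e^{-x}\psi$ bounded.

\stat{THEOREM 1}{Let $n\ge1$. Every element of $\E$ is the initial value of a
finite--energy solution.
The eigenvalues of any finite--energy solution do not depend on $t$.
They form an empty, finite or infinite sequence $\kappa_1>\kappa_2>\dots$ with
\begin{equation}
n\sum_i\bigl(\kappa_i^2\coth(\kappa_i/2)-2\kappa_i\bigr)\le\|U\|^2.\label{LT}
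\end{equation}
There are functions $x_i(t)$ with $x_i(t)/t\to-c_{\kappa_i}$ such that, for
each finite $N\ge0$ not exceeding the number of eigenvalues,
\begin{equation}
\lim_{t\to\pm\infty}\,\sup_{j,x}\Bigl|u_j(x,t)-\sum_{i\le N}
u^{\kappa_i}(x-x_i(t))\Bigr|=2\log\cosh\frac{\kappa_{N+1}}2.\label{res}
\end{equation}
Here $\kappa_{N+1}=0$ if there are exactly $N$ eigenvalues.
Moreover, $\sup_x|\sigma_j-\sigma_0|\to0$ for all $j$.}

For infinitely many eigenvalues the right side of (\ref{res}) tends to zero
as $N\to\infty$, by (\ref{LT}).
The last assertion says that the scalar reduction
$\sigma_1=\dots=\sigma_n$ attracts all finite--energy solutions.

The $N$-th iteration of the DT on zero background is \cite{U}
\begin{equation}
\sigma=\log\frac{S\tau}{\tau},\qquad
\tau=\det\bigl[\partial_x^{m-1}\varphi^{(k)}\bigr]_{k,m=1}^N.\label{wr}
\end{equation}
The $\varphi^{(k)}$ are any smooth solutions of (\ref{lax}) with $\sigma=0$ and
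complex $\lambda^{(k)}$, for example infinite sums of the $e_p$.

\stat{THEOREM 2}{Suppose that $\tau$ has no zeros and that (\ref{wr}) is, up to
a constant, a real finite--energy solution.
Then it is also given by (\ref{wr}) with $d\le N$ functions
\begin{equation}
\varphi^{(i)}=e_{p_{\kappa_i}}+C_ie_{q_{\kappa_i}},\qquad
\kappa_1>\dots>\kappa_d>0,\quad(-1)^{d-i}C_i>0.\label{nsol}
\end{equation}
Conversely, every choice (\ref{nsol}) gives a finite--energy solution.}

We prove existence at once.
For $t\ge0$ and $\varepsilon>0$ solve the equation
$\sigma_t=y:=(\partial_x+\varepsilon)^{-1}(S-1)(v-1)$.
Its right side is a locally Lipschitz map $\E\to H^1\subset\E$.
For $E=\sum_j\int(v-1-u)dx$ we find, using (\ref{cons}),
$$
E_t=-\varepsilon\|y\|^2,\qquad
\tfrac12\partial_t\|U\|^2=-\varepsilon\langle U,y\rangle.
$$
Hence $E(t)\le E(0)$ and $\|U(t)\|\le\|U(0)\|+(\varepsilon tE(0))^{1/2}$.
Bounds on $E$ and $\|u_x\|$ give a bound on $\sup|u|$, and then on $\|u\|$.
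So the solution is global, and $U_t=y_x$ is bounded in $L^2$ on finite time
intervals, uniformly for $\varepsilon\le1$.
By the Arzel\`a--Ascoli theorem a sequence with $\varepsilon\to0$ converges
weakly in $\E$ for each $t$.
Then $u$ converges locally uniformly, and $\varepsilon y\to0$ in $L^2_{x,t}$.
The limit solves (\ref{toda}) and satisfies $E(t)\le E(0)$,
$\|U(t)\|\le\|U(0)\|$.
For $t\le0$ take $\varepsilon<0$.

\section{Lax Pair with Square--Integrable Coefficients}
Let $\K$ be a closed ball of $\E$ centered at $0$ and containing the solution,
with the weak topology.
It is compact, metrizable, connected and invariant under shifts of $j$ and $x$.
Convergence in $\K$ implies locally uniform convergence of $u$, and
$T^x\sigma\to0$ as $|x|\to\infty$.
The substitution $f=e^{-\sigma}\psi$ turns the $x$-equation into
\begin{equation}
Lf:=f_x-S(vf)=0.\label{L}
\end{equation}
Since $\sigma=O(|x|^{1/2})$, the functions $f$ and $\psi$ have the same
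exponential rates.
We write $|f|=\max_{0\le j<n}|f_j|$.

The solutions of $\lambda(p)=\lambda$ will be called {\it roots}.
They lie on the curve $|pe^{-p}|=|\lambda|^{1/n}$, on which $\Re p$ determines
$p$ up to conjugation.
Put $\beta(p)=|\Im p|+\pi-|\arg p|$.
On the upper half of the curve $dp=ip\,d\beta/(p-1)$, so that
$d\Re p=\Im p\,|p-1|^{-2}d\beta$.
Therefore {\it $\beta$ increases strictly with $\Re p$, except that
$\beta=\pi$ at both positive points of the curve when there are two.}

\stat{LEMMA 1}{Let $f\ne0$ solve (\ref{L}) and grow at most exponentially as
$x\to+\infty$. Then
$$
\rho_+=\limsup_{x\to+\infty}x^{-1}\log|f|,\qquad
\rho_-=\liminf_{x\to-\infty}x^{-1}\log|f|
$$
are finite.
For each sign there are $x_k\to\pm\infty$ such that $T^{x_k}f/|f(x_k)|$
converges in $C^1_{\rm loc}$ to a nonzero combination of the $e_p$ with
$\Re p=\rho_\pm$.}

{\it Proof.}
Gronwall's inequality, applied from right to left, gives $\rho_\pm>-\infty$.
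We must exclude $\rho_-=+\infty$ (compare \cite{G}).
The operator $\partial_x-S$ splits into scalar operators with symbols
$F(p)=p-\mu e^p$, $\mu^n=\lambda$.
For large $\Re p$,
$$
|F(p)|\ge c\,(|p|+e^{\Re p})\min(1,{\rm dist}(p,\mbox{roots})).
$$
This is clear if $|p|$ and $|\mu e^p|$ differ by a factor $2$.
Otherwise it follows from $F=p(1-\mu e^{p-\log p})$, since the exponent has
derivative close to $1$.
There are $O(e^k)$ roots with $|\Re p-k|\le2$.
Choose $\gamma_k\in[k,k+1]$ at distance at least $ce^{-k}$ from their real
parts.
On the line $\Re p=\gamma_k$ each of them contributes $O(e^{-k})$ to
$\int|F|^{-2}|dp|$, so this integral is bounded in $k$.
Thus, if $e^{-\gamma_kx}g\in H^1$,
$$
\sup|e^{-\gamma_kx}g|\le C\|e^{-\gamma_kx}(\partial_x-S)g\|.
$$
If $\rho_-=+\infty$, take $g=\chi\psi$, where $\chi=1$ for $x\le-R-1$ and
$\chi=0$ for $x\ge-R$.
For large $R$ the term $U\chi\psi$ is absorbed by the left side, and
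$\sup|e^{-\gamma_kx}\chi\psi|\le Ce^{\gamma_k(R+2)}$.
So $\psi=0$ for $x<-R-2$, and $S\psi=\psi_x-U\psi$ gives $\psi\equiv0$.

Now we use P\'olya peaks.
The function $\ell=\log|f|-\rho_\pm x$ has $\limsup\ell/|x|=0$ at $\pm\infty$.
Take a distant $y$ with $\ell(y)\ge-|y|/(4k)$, and let $x_k$ maximize
$\ell(x)-|x-y|/k$ on the half--line.
If $y$ is distant enough, then $|x_k|\ge k$.
Also $\ell(x)\le\ell(x_k)+|x-x_k|/k$.
A subsequence of the normalized shifts therefore converges to a solution
$g\ne0$ of $g_x=Sg$ with $e^{-\rho_\pm x}g$ bounded.
The Fourier transform shows that $g$ has the stated form. $\square$

\medskip
We use the following result of \cite{MS}; see also \cite[Sec.3.1]{BG}.
Let $(y^0,\dots,y^{n-1})$ be a real solution on $\R$, vanishing on no
half--line, of
$$
\dot y^i=b^i(s)y^{i+1},\qquad y^n(s):=m\,y^0(s-n),
$$
with continuous $b^i>0$ and real $m\ne0$.
Let $\mathcal N(s)$ be the number of sign changes along
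$y^0|_{[s-n,s]},y^1(s),\dots,y^{n-1}(s)$, rounded up to an even number if
$m>0$ and to an odd number if $m<0$.
Then $\mathcal N$ is nonincreasing.
If it is finite and constant, $y^0$ and $y^1$ have no common zero.

\stat{LEMMA 2}{In Lemma 1 let $\lambda$ and $f$ be real, and let $\beta_\pm$ be
the value of $\beta$ at the roots with $\Re p=\rho_\pm$.
Then $\beta_-\le\beta_+$.
If $\beta_-=\beta_+$, then $f$ and $Sf$ have no common zero.
If $\beta_\pm=0$, then $f$ has no zero.}

{\it Proof.}
The functions $y^i(s)=(-1)^if_i(i-s)$ solve such a system with
$m=(-1)^n\lambda$.
For generic $s$ the rounding amounts to appending $y^n(s)$ to the list.
For $f=\Re(ce_p)$ with $\Im p\ge0$ we have $y^i=\Re(c(-p)^ie^{-ps})$.
The phase falls by $n\Im p$ along the interval and by $\pi-\arg p$ at each of
the $n$ steps.
So $\mathcal N=n\beta(p)/\pi$, and for generic $s$ this count is stable under
$C^1$ perturbations.
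By Lemma 1, $\mathcal N(\mp\infty)=n\beta_\pm/\pi$ in general.
This gives the first two assertions, since any component may be labelled $0$.
If $\mathcal N\equiv0$, a zero of $y^0$ is a zero of $\dot y^0$, hence of
$y^1$. $\square$

\medskip
Call $\lambda$ {\it rational} if some power $\lambda^k$, $k\ge1$, is real.
In this case Lemma 2 applies to $\Re(cf)$, with period $kn$.
Call $\gamma\in\R$ {\it regular} if it is not the real part of a root.
Denote by $G_\gamma$ the inverse of
$L:e^{\gamma x}W^{1,\infty}\to e^{\gamma x}L^\infty$ when it exists.
For regular $\gamma\le\gamma'$ let $V(\gamma,\gamma')$ be the space of
solutions $f=O(e^{\gamma x}+e^{\gamma'x})$.
Its nonzero elements have $\rho_->\gamma$ and $\rho_+<\gamma'$.

\stat{LEMMA 3}{(a) Let $\lambda_0$ be rational, $\gamma$ regular and
$\gamma e^{-\gamma}<|\lambda_0|^{1/n}$.
Then $G_\gamma$ exists and is uniformly bounded for $\sigma\in\K$ and $\lambda$
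near $\lambda_0$.
For fixed $g$ the function $G_\gamma g$ is analytic in $\lambda$ and
continuous in $(\sigma,\lambda)$, locally uniformly in $x$.

(b) If $G_\gamma$ or $G_{\gamma'}$ exists, then $\dim V(\gamma,\gamma')$ is the
number of roots with $\gamma<\Re p<\gamma'$, and this space depends
analytically on $\lambda$.
If both exist, it consists of the functions $(G_{\gamma'}-G_\gamma)g$ with
compactly supported $g$.

(c) The $t$-equation in (\ref{lax}) carries $V(\gamma,\gamma')$ at one time
onto $V(\gamma,\gamma')$ at any other time.}

{\it Proof.}
(a) The operator $L$ is a compact perturbation of the invertible operator
$L_0=\partial_x-S$.
If it had a kernel, we would get a real solution with $\rho_+<\gamma<\rho_-$.
By Lemma 2 these two rates would be the positive points of the curve.
Then $\gamma e^{-\gamma}>|\lambda_0|^{1/n}$, contrary to assumption.
If the inverses were unbounded on $\K$, we would take normalized $f_k$ with
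$Lf_k\to0$ and shift each to a point where $e^{-\gamma x}|f_k|$ is nearly
maximal.
The limit would be a kernel element for some $\sigma\in\K$.
The Neumann series in $\lambda-\lambda_0$, and uniqueness of locally uniform
limits, give the rest.

(b) With the weight $e^{\gamma x}+e^{\gamma'x}$ the operator $L_0$ is onto, and
its kernel has the stated dimension.
So $L$ is Fredholm with this index.
Its range is closed and contains all compactly supported functions.
Hence it contains the range of $L-L_0$, and $L$ is onto.
Finally $f=(G_{\gamma'}-G_\gamma)L(\chi f)$ for $f\in V(\gamma,\gamma')$, if
$\chi$ is a cutoff equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

(c) The $t$-equation is a linear equation with bounded generator in the
weighted spaces $H^1$ and $L^2$.
By (\ref{toda}), $r=\psi_x-S\psi-U\psi$ obeys $r_t=-vS^{-1}r$.
Thus $r$ remains zero. $\square$

\medskip
Part (c) with $\gamma=\gamma'=1$ shows that the eigenvalues are conserved.

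\section{Weyl Function and Reduction to Two Dimensions}
Let $\Gamma=\{p\in\C_+:\lambda(p)\in\R\}$.
This is a locally finite union of infinitely many disjoint analytic curves.
For $p\in\C_+\setminus\Gamma$, or $p<0$, choose $\gamma<\Re p<\gamma'$
separating $p$ from the other roots.
When $V(\gamma,\gamma')$ is a line, we call the corresponding $\psi$ the Jost
solution and put
$$
z_j(x;p)=(S\psi)_j(x)/\psi_j(x),\qquad z(p;\sigma)=z_0(0;p).
$$
Thus $z(p;0)=p$. We set $z(\bar p)=\overline{z(p)}$.

\stat{LEMMA 4}{The function $z$ extends analytically to $\C_+\setminus\Gamma$
and has values in $\C_+$ there.
It is analytic and negative for $p<0$.
On both sets it is continuous in $(p,\sigma)$, $\sigma\in\K$, and
\begin{equation}
\partial_x\log z=(S-1)z+Su_x,\qquad
\prod_{j=1}^n\frac{z_j}p=\exp\sum_{j=1}^n\int_x^{x+1}(z_j-p+U_j)\,dx.
\label{ric}
\end{equation}}

{\it Proof.}
Let $p\in\C_+\setminus\Gamma$ and let $\lambda(p)$ be rational.
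By Lemma 3 the Jost solution exists and depends continuously on $\sigma$.
Since $\lambda\notin\R$, the solution $\Re(c\psi)$ is nonzero for each $c\ne0$.
It has $\rho_+\le\Re p\le\rho_-$, so $\beta_+=\beta_-$ by Lemma 2.
Therefore $\Re(c\psi)$ and $\Re(cS\psi)$ never vanish together, which means
that $z$ is finite and not real.
As $\K$ is connected, $\Im z>0$.

Such $p$ are dense.
For fixed $\sigma$ the analytic Fredholm theorem makes $z$ meromorphic outside
a discrete set.
By density and the open mapping theorem its values lie in $\C_+$, and so its
singularities are removable.
Vitali's theorem gives continuity.
For $p<0$ the Jost solution has no zeros by Lemma 2, and connectedness gives
$z<0$.
The identities follow from $\partial_x\log\psi=z+U$ and
$\psi_{j+n}=\lambda\psi_j$. $\square$

\medskip
Let $\Delta$ be a small disc with real center $\lambda_0\ne0$.
Denote its open halves by $\Delta_\pm$ and its real diameter by $I$, and put
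$\delta=|\Im\lambda|$ and $F^*(\lambda)=\overline{F(\bar\lambda)}$.
We consider two roots $p(\lambda),q(\lambda)$, analytic near $\bar\Delta$, in
the cases
$$
\mbox{(A)}\ \ p(\lambda_0)\in\Gamma,\ q=p^*;\qquad\qquad
\mbox{(B)}\ \ 0<p(\lambda_0)<1<q(\lambda_0).
$$
Choose $\gamma,\gamma'$ enclosing only these roots.
Both satisfy the condition of Lemma 3(a), so $V=V(\gamma,\gamma')$ has
dimension two.
At $\lambda_0$ its real elements have $\beta_+=\beta_-$.
By Lemma 2, evaluation of $Y=(\psi_0,(S\psi)_0)$ at any point is then an
isomorphism $V\to\C^2$.
By compactness this holds on $\K\times\bar\Delta$ if $\Delta$ is small.

Hence the values of $Y$ at points $P=(x,t)$ and $P'$ are related by a matrix
$M(P,P')$ that is analytic in $\lambda$ and real on $I$.
{\it From now on $M$ and $Y$ are rescaled so that $\det M=1$.}
This removes the factor $e^\sigma$.
We need three properties of $M$.

First, $\|M\|\le Ce^{C|P-P'|}$.
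Indeed, the steps of length at most $1$ in $x$ and the generator in $t$ are
continuous functions on $\K$.
Second, for the same reason $M((y,t),(y,0))$ tends to its value on zero
background as $y\to\infty$.
Third, if $\epsilon_l$ is the maximal distance on $\bar\Delta$ between
$M((x+l+1,t),(x+l,t))$ and its value on zero background, then
\begin{equation}
\sum_{l\in\mathbb Z}\epsilon_l^2\le C.\label{l2}
\end{equation}
To see this, use Lemma 3(b) and $G-G^0=GS(v-1)G^0$, where $G^0$ belongs to zero
background.
For compactly supported $g$ one has $G^0_\gamma g=O(e^{\gamma x-c|x|})$.
Hence $\epsilon_l\le C\sup_ye^{-c|y-x-l|}|u(y,t)|$, and (\ref{l2}) follows from
$u\in H^1$.

For $\lambda\notin\R$ the space $V$ contains the Jost solutions for $p$ and
$q$.
Denote their vectors by $Y^p,Y^q$.
The determinant $D=\det(Y^p,Y^q)$ is independent of $P$.
The points $z(p)$ and $z(q)$ lie in opposite half--planes.
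Therefore the functions
\begin{equation}
g=\frac1{z(q)-z(p)},\qquad
H=g+\frac1{1/z(p)-1/z(q)}=\frac{Y^p_1Y^q_1+Y^p_2Y^q_2}D\label{H}
\end{equation}
have positive imaginary parts in $\Delta_+$.

\stat{LEMMA 5}{Let $R_k=|P_k-P_k'|\to\infty$ and
$(P_k-P'_k)/R_k\to(\xi,\eta)$.
For each nonreal $\lambda\in\bar\Delta$,
$$
R_k^{-1}\log\frac{|Y^p(P_k)|}{|Y^p(P_k')|}\to\Re\Phi,\qquad
\Phi=\frac{p-q}2\Bigl(\xi+\frac\eta{pq}\Bigr).
$$}

{\it Proof.}
Before rescaling, the derivatives of $\log(\psi/e_p)$ in $x$ and $t$ are
$z-p+U$ and $1/p-v/S^{-1}z$.
Apart from $U$, they have the form $F(T^x\sigma(t))$ with $F$ continuous on
$\K$ and $F(0)=0$.
For each $\varepsilon>0$ the set $\{x:|F(T^x\sigma)|>\varepsilon\}$ has
uniformly bounded measure, because $\sigma$ has a definite amount of energy
near each of its points.
Join $P_k'$ to $P_k$ by two horizontal segments and a vertical one, and average
the abscissa of the vertical one over an adjacent interval of length $R_k$.
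The increment of $\log|\psi/e_p|$ is then seen to be $o(R_k)$.
The same holds for $q$.
This determines the growth of $|Y^p|/|Y^q|$.
The product $|Y^p||Y^q|$ is comparable to $|D|$ by Lemma 4. $\square$

\section{Disappearance of the Continuous Spectrum}
A {\it profile} is a limit in $\K$ of $T^{x_k}\sigma(t_k)$ with
$|t_k|\to\infty$.

\stat{LEMMA 6}{For a profile $\sigma^\infty$ all the functions $z_j(x;\cdot)$
extend analytically to $\C_+$.}

{\it Proof.}
It suffices to treat $j=x=0$.
We may assume that $P_k=(x_k,t_k)$ has a limit direction $(\xi,\eta)$.
Consider case (A) and write
$$
Y^p(P)=X_P\bigl[(1,p)+w_P(1,q)\bigr],\qquad w=\frac{p-z}{z-q},\qquad X_0=1.
$$
Since $\Im z>0$, the function $w$ is bounded on $\Delta_\pm$, uniformly on
$\K$.
Its boundary values on $I$ satisfy $|w|\le1$, and $|X|\asymp|Y^p|$.

{\it Step 1: the phase.}
In the basis $(1,p),(1,q)$ a unit step in $x$ has the form
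$$
\begin{pmatrix}a_l&b_l\\b_l^*&a_l^*\end{pmatrix}
=\begin{pmatrix}e^{i\phi}&0\\0&e^{-i\phi}\end{pmatrix}+O(\epsilon_l),
\qquad\phi=\frac{p-q}{2i}.
$$
On $I$ we have $\phi=\Im p$ and
$n\lambda\phi'=\Im(p/(1-p))\ne0$.
Thus $|\Im\phi|\ge c\delta$.
The ratio $X_{l+1}/X_l=a_l+b_lw_l$ is bounded above and below, and
$w_{l+1}=e^{-2i\phi}w_l+O(\epsilon_l)$.
As $w_l$ is bounded,
\begin{equation}
|w_l|\le C\sum_{r\ge0}e^{-c\delta r}\epsilon_{l\pm r},\label{w}
\end{equation}
where the sign depends only on the half--disc.
Hence $\sum|w_l|^2\le C/\delta^2$.

By (\ref{l2}), $\epsilon_l$ is small for all but a bounded number of $l$.
For those $l$ the identity $a_la_l^*=1+b_lb_l^*$ gives
$a_l=e^{i\theta_l}(1+b_lb_l^*)^{1/2}$, with $\theta_l=\theta_l^*$ analytic on
$\Delta$.
Therefore
$$
\log|X_{l+1}/X_l|=-\Im\theta_l+O(\epsilon_l^2+\epsilon_l|w_l|).
$$
Go from $(0,0)$ to $(y,0)$, then to $(y,t)$, then to $P=(x,t)$.
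Take $y$ so large that the vertical segment changes $X$ by its
zero--background factor $e^{i\phi t/(pq)}$ times a factor close to $1$.
Adding the phases, we obtain an analytic function $\theta_P=\theta_P^*$ on
$\Delta$ with
\begin{equation}
\bigl|\log|X_P|+\Im\theta_P\bigr|\le C/\delta.\label{X}
\end{equation}

{\it Step 2: the sign of the phase.}
Put $\theta_k=\theta_{P_k}$ and $\Theta=\Phi/i$.
The harmonic functions $\Im\theta_k/|P_k|$ are odd in $\Im\lambda$ and bounded
by $C/\delta$.
By Lemma 5 and (\ref{X}) they tend to $\Im\Theta$ off the real axis.
The Poisson kernel for odd functions is $O(\delta)$ on the circle, so
$\theta_k'/|P_k|\to\Theta'$ locally uniformly in $\Delta$.
On $I$,
$$
\Theta=\xi\phi+\eta\sin^2(\phi+\alpha)/\phi,
$$
where $\alpha=\arg p-\Im p$ is constant.
So $\Theta$ is not constant, and the zeros of $\Theta'$ are isolated.
Isolated singularities of a function with values in $\C_+$ are removable.
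We may therefore move and shrink $\Delta$ so that, for large $k$,
$\Im\theta_k\ge c|P_k|\delta$ in one of the half--discs.
Let it be $\Delta_+$; the other case is symmetric.

{\it Step 3: the Szeg\H o condition.}
Let $\omega$ be the harmonic measure of $\Delta_\pm$ at two fixed conjugate
points.
The function $1/\delta$ is $\omega$-integrable on the semicircles.
Boundary values on $I$ from $\Delta_\pm$ are marked by $\pm$.
We claim that
\begin{equation}
\int_I\log(1-|w_{0,\pm}|^2)\,d\omega\ge-C\label{sz}
\end{equation}
for every $\sigma\in\K$.
First let $u$ have compact support, so that $\sum\epsilon_l<\infty$.
By (\ref{w}), $w_l\to0$ uniformly in a given half--disc as $l$ tends to one of
$\pm\infty$.
On $I$ we have $|X_l|^2(1-|w_l|^2)=1-|w_0|^2$.
For $P=(l,0)$ the left side of (\ref{X}) is the modulus of a bounded harmonic
function in the half--disc, and this function equals $\log|X_l|$ on $I$.
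Its mean value formula and (\ref{X}) give $\int_I\log|X_l|\,d\omega=O(1)$.
This proves (\ref{sz}) for such $\sigma$, which are dense in $\K$.
Under convergence in $\K$ the boundary values $w_{0,\pm}$ converge weakly, by
Lemma 4.
As $\log(1-|w|^2)$ is concave, (\ref{sz}) passes to the limit.

{\it Step 4: a Hardy space bound.}
Write $Y_\pm$ for the boundary values of $Y^p$, and take $Y^q=(Y^p)^*$.
The quantities $W_\pm=\Im(\bar Y_{\pm,1}Y_{\pm,2})$ do not depend on $P$ and
equal $\Im p\,(1-|w_{0,\pm}|^2)$.
The determinant $D$ is bounded.
From (\ref{H}),
$$
\Im H_+=\bigl(W_+|Y_-|^2+W_-|Y_+|^2\bigr)/|D|^2.
$$
Since $\Im H>0$ and $H$ is bounded on $\K$ at the base point of $\omega$, we
have $\int_I\Im H_+d\omega\le C$.
Thus $\int_Ir^2|Y_\pm(P)|^2d\omega\le C$ for all $P$, where
$r^2=\min_\pm(1-|w_{0,\pm}|^2)$.
By (\ref{sz}) there are outer functions $O_\pm$ in $\Delta_\pm$ with modulus
$r$ on $I$ and $e^{-C/\delta}$ on the semicircle.
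Put $m_k=e^{-i\theta_k}Y^p(P_k)$.
By (\ref{X}), $O_\pm m_k$ is bounded in the Hardy space
$H^2(\Delta_\pm,\omega)$.
Along a subsequence $m_k\to m$ inside the half--discs, and
$O_\pm m_k\to O_\pm m$ weakly on the boundary.
By (\ref{X}) again $m\ne0$, and $m_2/m_1=z(p;\sigma^\infty)$.

{\it Step 5: the limit.}
Almost everywhere on $I$ the vectors $Y_+$ and $\bar Y_+$ are independent, and
$M$ is real there.
So $Y_-=aY_++b\bar Y_+$ with measurable $a,b$ {\it independent of $P$}.
In other words,
$$
m_{k,-}=a\,m_{k,+}+b\,\overline{e^{2i\theta_k}m_{k,+}}.
$$
By Step 2, $e^{2i\theta_k}O_+m_k$ is bounded in $H^2(\Delta_+,\omega)$ and tends
to zero inside.
Hence it tends to zero weakly on the boundary.
Taking weak limits on sets where $a$, $b$ and $1/r$ are bounded, we find
$m_-=am_+$ almost everywhere.
Thus the bounded function $(z-i)/(z+i)$ of the profile has equal boundary
values on the two sides of $I$.
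By Morera's theorem it is analytic in $\Delta$, and its modulus is less than
$1$ by the maximum principle. $\square$

\section{Eigenvalues and Solitons}
Consider case (B).
By Lemma 3(b), $V(\gamma,1)$ and $V(1,\gamma')$ are lines analytic in
$\lambda\in\Delta$.
So $Y^p$ and $Y^q$ can be chosen analytic and nonvanishing in $\Delta$, and
real on $I$.
It follows that $z$ is real and meromorphic on $(0,1)\cup(1,\infty)$.
The eigenvalues correspond exactly to the zeros of $D$, that is, to the points
where $z(p)=z(q)$ in $\R\cup\{\infty\}$.
In particular they are isolated.

By (\ref{H}) these points are the poles of $H$, which are simple because
$\Im H>0$ in $\Delta_+$.
Let $-\nu_\kappa(\sigma)$ be the residue of $H$ at $\lambda(p_\kappa)$.
Then $\nu_\kappa>0$ if $\kappa$ is an eigenvalue, and $\nu_\kappa=0$ otherwise.
Along the solution $\nu_\kappa(P)={\rm const}\,|Y^p(P)|^2$.

Let $\mathcal H$ be the closure in $\K$ of all $T^x\sigma(t)$.
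The functions $H$ of these shifts have poles in a fixed discrete set.
They are bounded by $C/\delta$ on smaller discs by Harnack's inequality, and so
form a normal family off that set.
Therefore elements of $\mathcal H$ have no new eigenvalues, and $\nu_\kappa$ is
continuous on $\mathcal H$.

\stat{LEMMA 7}{Let $\kappa$ be an eigenvalue of the solution.
There is a function $y_\kappa(t)$ with $y_\kappa(t)/t\to-c_\kappa$ and
$\inf_t\nu_\kappa(y_\kappa(t),t)>0$.
If $|x_k-y_\kappa(t_k)|\to\infty$, then $\nu_\kappa(x_k,t_k)\to0$.}

{\it Proof.}
Suppose that $\sup_x\nu_\kappa(x,t_k)\to0$.
Shift the eigenfunction at time $t_k$ to a point where $e^{-x}|f|$ is nearly
maximal, and normalize it.
A limit is an eigenfunction of an element of $\mathcal H$ with $\nu_\kappa=0$,
which is impossible.
So we can choose $y_\kappa(t)$ with $\nu_\kappa$ bounded below.

Now let $P_k,P'_k$ be as in Lemma 5, with $\nu_\kappa\ge c>0$ at all these
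points.
We show that $\Phi(\lambda_0)=0$ at $\lambda_0=\lambda(p_\kappa)$.
Otherwise we may assume $\Phi(\lambda_0)<0$, exchanging the sequences if
necessary.
The functions
$$
s_k=R_k^{-1}\log\bigl(|Y^p(P_k)|\,|Y^q(P_k')|\bigr)
$$
are subharmonic and tend to $\Re\Phi$ off the real axis.
On a smaller circle about $\lambda_0$, the Schwarz--Pick lemma keeps $z(p)$ at
spherical distance at least $c\delta$ from $\R\cup\{\infty\}$.
So $|Y^p||Y^q|\le C/\delta$ at every point $P$, and
$s_k\le C+|\log\delta|$.
The mean value inequality and Fatou's lemma give
$\limsup s_k(\lambda_0)\le\Phi(\lambda_0)<0$.
But $\liminf s_k(\lambda_0)\ge0$, since $\nu_\kappa\ge c$.

Thus $\xi=-c_\kappa\eta$.
Taking $P'_k=(y_\kappa(0),0)$ gives the limit of $y_\kappa(t)/t$.
Taking equal times gives the last assertion. $\square$

\medskip
The speeds $c_\kappa$ are distinct.
Consequently {\it a profile has at most one eigenvalue.}

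\stat{LEMMA 8}{Let $\sigma\in\E$ have $N<\infty$ eigenvalues, and let all
$z_j(x;\cdot)$ be analytic in $\C_+$.
Then these functions are rational and have, for almost all $x$, at most $N$
poles.
If $N=0$, then $\sigma=0$.
If $N=1$, then $\sigma$ is a shift of the soliton $\sigma^\kappa$.}

{\it Proof.}
The function $g$ of (\ref{H}) is real and meromorphic on $0<\lambda<e^{-n}$.
It increases between its poles, which occur only at eigenvalues.
The residues of $z(q(\lambda))$ and $-z(p(\lambda))$ have the same sign, so
each pole of $z$ in $(0,1)\cup(1,\infty)$ is a zero of $g$.
There are thus finitely many such poles.
The remaining singularities $0,1,\infty$ are isolated, and $z$ maps $\C_+$ into
itself.
Hence $z$ is rational with simple real poles.
It has no pole at $0$, since it is negative for $p<0$.

Let $p\uparrow0$ in the second identity (\ref{ric}).
The right side is bounded, and no factor $z_j/p$ tends to zero.
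Thus $z_j(x;0)=0$, and
$$
z/p=A+\sum_i\frac{r_i}{\zeta_i-p},\qquad A\ge0,\quad r_i,\zeta_i>0.
$$
For $p\le-1$ we have $|z(-1)|/|p|\le z/p\le|z(-1)|$.
Integrate the first identity (\ref{ric}), take the logarithm of the second,
divide both by $p$ and let $p\to-\infty$.
We get $SA=A$ almost everywhere and $\sum_j\int_x^{x+1}A_j=n$.
Since $A\le|z(-1)|\to1$ as $x\to\infty$, it follows that $A\le1$, and then that
$A=1$ almost everywhere.

At such points $g>0$ for small $\lambda$.
So $g$ has no zero before its first pole, and at most one zero from each pole
to the next pole or to the endpoint.
We count here a zero limit at $e^{-n}$, which occurs if $z$ has a pole at $1$.
A zero of $g$ accounts for two poles of $z$ only if $z(p)=z(q)=\infty$.
It is then an eigenvalue that is not a pole of $g$.
Hence $z$ has at most $N$ poles.

If $N=0$, then $z=p$, and (\ref{ric}) gives $u=0$, so that $\sigma=0$.

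If $N=1$, then $z(p_\kappa)=z(q_\kappa)$ excludes $z=p$.
So $z=p(p-\alpha)/(p-\zeta)$ with $0<\zeta<\alpha$, and the same condition
gives
$$
\alpha=p_\kappa+q_\kappa-p_\kappa q_\kappa/\zeta,\qquad
p_\kappa<\zeta<q_\kappa.
$$
By continuity this holds for all $x$, since both endpoint values of $\zeta$
give $z=p$.
The relation $p/(z-p)=(\zeta-p)/(\alpha-\zeta)$ shows that $\zeta$ is
absolutely continuous.
Compare the poles in the first identity (\ref{ric}).
Either $\zeta_x=0$ and $S\zeta=\zeta$, or
$$
S\zeta=\alpha,\qquad
\zeta_x=\zeta(\alpha-\zeta)=(\zeta-p_\kappa)(q_\kappa-\zeta).
$$
By continuity one alternative holds for all $x$ when $j$ is fixed.
The first is impossible, because $z\to p$ as $x\to\infty$.
So each $\zeta_j$ is a shift of $\exp\sigma^\kappa$, and the formula for
$\alpha$ gives $\alpha_j=T\zeta_j$.
Thus $\zeta_{j+1}=\zeta_j$.
Setting $p=0$ in the same identity yields $Su=\log(S\zeta/\zeta)$, that is,
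$\sigma=\log\zeta$. $\square$

\medskip
{\it Proof of Theorem 1.}
By Lemmas 6--8 every profile is zero or a soliton.
It is a shift of $\sigma^\kappa$ exactly when $x_k-y_\kappa(t_k)$ is bounded.
The limit points of $T^{y_\kappa(t)}\sigma(t)$ are bounded shifts of
$\sigma^\kappa$, because $\nu_\kappa$ is bounded below on them and vanishes at
$0\in\mathcal H$.
Correcting $y_\kappa(t)$ by the best such shift, we get $x_\kappa(t)$ with
$T^{x_\kappa(t)}\sigma(t)\to\sigma^\kappa$ in $\K$.

These centers move apart, and
$\int(\sigma^\kappa_x)^2dx=\kappa^2\coth(\kappa/2)-2\kappa$.
Weak lower semicontinuity on disjoint intervals and conservation of $\|U\|$
give (\ref{LT}).
Hence the eigenvalues can be listed in decreasing order.

To prove (\ref{res}), take any $(x_k,t_k)$ with $|t_k|\to\infty$ and pass to a
subsequence.
If $x_k-x_i(t_k)$ is bounded for some $i\le N$, the remainder at these points
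tends to zero.
Otherwise the sum in (\ref{res}) tends to zero there, and the profile is zero
or a soliton with $\kappa\le\kappa_{N+1}$.
Since $\max u^\kappa=2\log\cosh(\kappa/2)$, this proves the upper bound.
It is attained along $x_{N+1}(t)$.
Finally, $\sigma_j(0)-\sigma_0(0)$ is continuous on $\K$ and vanishes on all
profiles. $\square$

\section{Darboux Transformations of Finite Energy}
{\it Proof of Theorem 2.}
By \cite{U}, the DT maps $e_p$ to a solution $Qe_p$ of (\ref{lax}) for the
background (\ref{wr}).
Here $Q=\sum_iw_ip^i$ is a monic polynomial of degree $N$ with smooth
coefficients, $n$-periodic in $j$, and $Q(0)=(-1)^NS\tau/\tau\ne0$.
The $x$-equation reads
$$
w_{i,x}=(S-1)w_{i-1}+Uw_i,\qquad w_{-1}=0.
$$
By induction $w_i=O(e^{\varepsilon|x|})$ for every $\varepsilon>0$, locally
uniformly in $t$.
So $Qe_p$, when nonzero, has $\rho_+\le\Re p\le\rho_-$.
It is therefore the Jost solution, and $z=p\,SQ/Q$ is rational and maps $\C_+$
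into itself.

Divide $Q$ by all factors $p-p_0$ that are common to all $(j,x)$ at $t=0$.
By the $t$-equation they are common at all times.
Let $d$ be the degree that remains.
No zero of $Q$ is now nonreal.
Indeed, $\partial_x\log Q=z-p+U$ and $SQ/Q=z/p$, so a nonreal zero at one
point would be a zero at all points.
Thus $Q$ is real.
By Lemma 2, $Q$ and $SQ$ have no common real zero.
Hence $z$ has exactly $d$ poles, and by Lemma 8 there are at least $d$
eigenvalues.
Choose $\kappa_1>\dots>\kappa_d$ among them.

For $\kappa=\kappa_i$ the solutions $Q(p_\kappa)e_{p_\kappa}$ and
$Q(q_\kappa)e_{q_\kappa}$ are nonzero and proportional.
The factor does not depend on $t$, since both solve the $t$-equation.
So the monic operator $Q(\partial_x)$ of order $d$ annihilates $d$ independent
functions $e_{p_{\kappa_i}}+C_ie_{q_{\kappa_i}}$ with real $C_i\ne0$.
Their Wronskian $\tilde\tau$ has no zeros, and
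$Q(0)=(-1)^dS\tilde\tau/\tilde\tau$.
This is (\ref{wr}) with $\tilde\tau$ in place of $\tau$, up to a constant.

Since $p_{\kappa_1}<\dots<p_{\kappa_d}<q_{\kappa_d}<\dots<q_{\kappa_1}$,
Vandermonde's formula gives
$$
\tilde\tau=\prod_ie_{p_{\kappa_i}}\sum_{J\subset\{1,\dots,d\}}a_J
\prod_{i\in J}(-1)^{d-i}C_i\,e^{\kappa_i(x+c_{\kappa_i}t)},\qquad a_J>0.
$$
For large $t$ the terms $J=\{1,\dots,i\}$, $i=0,\dots,d$, dominate in turn as
$x$ grows.
The absence of zeros therefore forces $(-1)^{d-i}C_i>0$.
Conversely, under these conditions all terms are positive, and
$|U|+|u|\le C\sum_ie^{-c|x+c_{\kappa_i}t|}$.
So the solution has finite energy. $\square$

\section{Conclusion}
We have shown that the solitons obtained by one Darboux transformation govern
all finite--energy solutions of the nonlocal $A_{n-1}$ Toda lattice.
Their sizes and speeds are read off from the eigenvalues of the initial data.
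In particular, there are no finite--energy breathers and no other solitary
waves, since a solution that is periodic in time up to a shift is its own
profile.
Of the infinitely many parameters in the Wronskian solutions of \cite{U}, only
two per soliton survive the requirements of reality, regularity and finite
energy.

Some questions remain open here.
The remainder in (\ref{res}) is shown to vanish uniformly, but its shape is
not described.
For $n\ge2$ we have not proved that the initial data determine the solution
uniquely; Theorem 1 holds for every solution with these data.
Complex $h$, and chains mixing the transformations of the direct and dual Lax
pairs, are not treated.

\end{document}
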